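\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryD}{Corollary D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\ip[2]{\langle#1,#2\rangle}
\DeclareMathOperator\Scal{Scal}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\II{II}

\begin{document}

\title{Prescribing the spectrum of the conformal Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine to what extent the first eigenvalues of the conformal Laplacian can be prescribed, with multiplicities, on a closed connected manifold $M$ of dimension at least four. The answer is given by the $\kappa$-invariant of B\"ar and Dahl: all lists $\mu_0<\mu_1\le\dots\le\mu_k$ with at least $j$ negative entries occur if and only if $\kappa(M)\le j$. In particular, all lists occur precisely when $M$ admits positive scalar curvature.

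On every such $M$, the negative eigenvalues and the dimension of the kernel can be prescribed together. The kernel can have any dimension on closed three-manifolds as well.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the inverse spectral problem for the conformal Laplacian.

Let $M^n$ be a closed connected manifold, $n\ge3$. The conformal Laplacian of a metric $g$ is
\[
L_g=\Delta_g+c_n\Scal_g,\qquad \Delta_g=d^*d,\quad c_n=\frac{n-2}{4(n-1)}.
\]
Its eigenvalues, repeated according to multiplicity, are $\mu_0(g)<\mu_1(g)\le\mu_2(g)\le\cdots$. We call a finite list of real numbers $\mu_0<\mu_1\le\dots\le\mu_k$ \emph{admissible}. It \emph{occurs on $M$} if some metric $g$ satisfies $\mu_j(g)=\mu_j$ for $0\le j\le k$.

For the Laplace--Beltrami operator, Colin de Verdi\`ere \cite{CdV1} proved that every admissible list with $\mu_0=0$ occurs. For $L_g$ the answer has to depend on $M$, since $\mu_0(g)>0$ forces $M$ to admit positive scalar curvature. B\"ar and Dahl \cite{BD} found further restrictions and measured them by an invariant $\kappa(M)$. This is the least $j\ge0$ such that for every $\epsilon>0$ there is a metric with
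\[
\mu_j(g)=1\quad\text{and}\quad|\mu_i(g)|<\epsilon\ \text{ for } i<j,
\]
and it is $\infty$ if there is no such $j$. We show that $\kappa(M)$ is the number of negative eigenvalues one has to allow for the spectrum to become arbitrary.

\begin{theoremA}
Let $M$ be a closed connected manifold of dimension $n\ge4$, and let $j\ge0$. Every admissible list with at least $j$ negative entries occurs on $M$ if and only if $\kappa(M)\le j$.
\end{theoremA}

The computations of $\kappa$ in \cite{BD} turn this into explicit statements.
\begin{enumerate}
\item \emph{Positive scalar curvature.} We have $\kappa(M)=0$ exactly if $M$ admits positive scalar curvature. So this curvature condition is equivalent to the absence of any restriction on admissible lists. By Gromov--Lawson \cite{GL} and Stolz \cite{St}, it holds for simply connected manifolds of dimension at least five which are non-spin or have vanishing $\alpha$-invariant.
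\item \emph{One negative eigenvalue.} We have $\kappa(M)\le1$ if $M$ carries a scalar-flat metric. The same holds for simply connected spin manifolds of dimension at least five with $|\alpha(M)|\le1$. On these manifolds every admissible list with $\mu_0<0$ occurs.
\item \emph{Large $\hat A$-genus.} A spin manifold of dimension $4m$ satisfies $|\hat A(M)|\le2^{2m-1}\kappa(M)$, and the connected sum of $j$ copies of the K3 surface has $\kappa=j$. On this sum all admissible lists with $j$ negative entries occur, while some with $j-1$ negative entries do not.
\end{enumerate}

The next result needs no assumption on $\kappa(M)$. Put
\[
c(M):=\sup\Bigl\{\frac{\mu_1(g)}{|\mu_0(g)|}\;\Big|\;\mu_0(g)<0\Bigr\}.
\]
By definition, a list with $\mu_0<0$ and $\mu_1>c(M)|\mu_0|$ does not occur.

\begin{theoremB}
Let $M$ be a closed connected manifold of dimension $n\ge4$. Then $c(M)\in(0,\infty]$, and every admissible list with $\mu_0<0$ and $\mu_k<c(M)|\mu_0|$ occurs on $M$.
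\end{theoremB}

Our method gives less in dimension three, but it still controls the kernel.

\begin{theoremC}
Let $M$ be a closed connected manifold of dimension $n\ge3$. For every $k\ge1$ there is a metric $g$ on $M$ with $\dim\ker L_g=k$.
\end{theoremC}

The number of negative eigenvalues of $L_g$ and the dimension of its kernel are conformal invariants. Canzani, Gover, Jakobson and Ponge \cite{CGJP} showed that on every $M$ the first can be made arbitrarily large and the second nonzero. For generic metrics the kernel is trivial \cite{GHJL}. El Sayed \cite{ES} studied the sign of $\mu_1$ under surgery, and Dahl \cite{Da} prescribed simple eigenvalues of the Dirac operator. We know of no earlier result prescribing multiplicities for $L_g$ on arbitrary manifolds. Theorem B determines all values of the two conformal invariants.

\begin{corollaryD}
Let $M$ be a closed connected manifold of dimension $n\ge4$. For all $\nu\ge1$ and $m\ge0$ there is a conformal class on $M$ whose conformal Laplacian has exactly $\nu$ negative eigenvalues and a kernel of dimension $m$.
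\end{corollaryD}

For $\nu=0$ the answer is classical: $m=0$ is possible exactly if $M$ admits positive scalar curvature, $m=1$ exactly if it admits a scalar-flat metric, and $m\ge2$ never.

Two cases are not settled here. We do not know whether Theorems A and B hold for $n=3$, since the proof uses surgery on circles. We also do not decide which lists occur among those with $\mu_0<0$, fewer than $\kappa(M)$ negative entries, and $\mu_1\le c(M)|\mu_0|\le\mu_k$.

Section \ref{sec:main} shows that a large class of nonlocal operators can be realized by metrics. Section \ref{sec:matrix} contains a lemma on matrices, which is used in Section \ref{sec:AB} to prove Theorems A and B. Section \ref{sec:three} treats dimension three.

\section{Realizing nonlocal operators by metrics}\label{sec:main}

We use the same letter for a continuous symmetric function $K$ on $N\times N$ and for the integral operator it defines on $L^2(N)$. Theorems A and B rest on the following result.

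\begin{theorem}\label{thm:main}
Let $M^n$ be closed and connected, $n\ge4$, and let $N$ be the disjoint union of $M$ and finitely many $n$-spheres. Let $g$ be a metric on $N$, let $K$ be smooth, symmetric and strictly positive on $N\times N$, and let $\epsilon>0$. Then for every $k$ there is a metric on $M$ whose conformal Laplacian has the same first $k+1$ eigenvalues as $L_g-K-\epsilon^2$.
\end{theorem}

The proof has three steps. We first produce the term $-K$ by attaching many small necks. We then restore the topology by surgery, and finally absorb the remaining potential into the scalar curvature. Each step is only an approximation, and the potential is used to correct the errors.

\subsection{Setup and stability of multiplicities}

Hilbert spaces are real and infinite-dimensional. Operators called $T$ are self-adjoint and bounded below, with compact resolvent. Their quadratic forms $q$ are set to $+\infty$ outside their domains. The form of $L_g$ is
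\[
Q_g(u)=\int\bigl(|du|^2+c_n\Scal_g u^2\bigr)\,dv_g .
\]
The following notion is a version of the compact convergence of Kuwae and Shioya \cite{KS}.

\begin{definition}\label{def:conv}
Let $T_i$ act on $H_i$, let $T$ act on $H$, and let $J_i:H_i\to H$ be uniformly bounded linear maps. We write $T_i\to T$ if the following hold.
\begin{enumerate}
\item[(a)] $T_i\ge-C$ for some $C$ independent of $i$.
\item[(b)] If $\norm{u_i}$ and $q_i(u_i)$ are bounded, then $\norm{u_i}-\norm{J_iu_i}\to0$ and $(J_iu_i)$ is precompact. If $J_iu_i\to u$ along a subsequence, then $q(u)\le\liminf q_i(u_i)$ along it.
\item[(c)] There are a form core $\mathcal D$ of $T$ and linear maps $\mathcal D\ni u\mapsto u_i\in H_i$ such that $\norm{u_i}$ is bounded, $J_iu_i\to u$ and $q_i(u_i)\to q(u)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:conv}
If $T_i\to T$, then $\mu_j(T_i)\to\mu_j(T)$ for every $j$. If $w_{0,i},\dots,w_{m,i}$ are orthonormal eigenvectors for $\mu_0(T_i),\dots,\mu_m(T_i)$, then along a subsequence the $J_iw_{j,i}$ converge to orthonormal eigenvectors for $\mu_0(T),\dots,\mu_m(T)$.
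\end{lemma}

\begin{proof}
By (b), (c) and the min-max principle, $\limsup\mu_j(T_i)\le\mu_j(T)$. By (a), (b) and polarization, the $J_iw_{j,i}$ subconverge to orthonormal vectors $w_j$ with
\[
q(w_j)\le\liminf\mu_j(T_i)\le\mu_j(T).
\]
Induction on $j$ and Rayleigh's principle show that equality holds and that $w_j$ is an eigenvector.
\end{proof}

Let $I$ be a compact interval whose endpoints are not eigenvalues of $T$. We say that $T'$ \emph{agrees with $T$ on $I$} if the two operators have the same eigenvalues in $I$, with multiplicities, and the same number of eigenvalues below $I$.

Let $\nu_1<\dots<\nu_s$ be the distinct eigenvalues of $T$ in $I$, and let $e^\sigma_1,\dots,e^\sigma_{m_\sigma}$ be an orthonormal basis of the $\nu_\sigma$-eigenspace. For a bounded symmetric operator $B$ set
\[
[B]:=\bigl(\ip{Be^\sigma_j}{e^\sigma_l}\bigr)_{\sigma,j,l}\in\mathcal S:=\bigoplus_\sigma\Sym(m_\sigma),\qquad d:=\dim\mathcal S .
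\]
The next lemma is Colin de Verdi\`ere's transversality argument \cite{CdV1,CdV2}.

\begin{lemma}\label{lem:degree}
Let $T_p=T+B(p)$, where $B(p)$ is a smooth family of bounded symmetric operators defined near $0\in\R^d$, with $B(0)=0$. Assume that $p\mapsto[B'(0)p]$ is an isomorphism $\R^d\to\mathcal S$. Let $T_{i,p}$ be operators on $H_i$ which are norm resolvent continuous in $p$ and satisfy $T_{i,p_i}\to T_p$ whenever $p_i\to p$. Then there are $p_i\to0$ such that $T_{i,p_i}$ agrees with $T$ on $I$ for all large $i$.
\end{lemma}

\begin{proof}
Choose small disjoint intervals around the $\nu_\sigma$. Let $\Pi_\sigma(p)$ and $\Pi_\sigma^i(p)$ be the corresponding spectral projections of $T_p$ and $T_{i,p}$. Let $p$ range over a small closed ball. By Lemma \ref{lem:conv}, for large $i$ and all such $p$, the projections have rank $m_\sigma$ and are continuous in $p$. Moreover $T_{i,p}$ has no further eigenvalues in $I$, and has as many below $I$ as $T$. Define maps into $\mathcal S$ by
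\begin{align*}
\Phi_\sigma(p)_{jl}&=\ip{(T_p-\nu_\sigma)\Pi_\sigma(p)e^\sigma_j}{e^\sigma_l},\\
\Phi^i_\sigma(p)_{jl}&=\ip{(T_{i,p}-\nu_\sigma)\Pi^i_\sigma(p)J_i^*e^\sigma_j}{J_i^*e^\sigma_l}.
\end{align*}
Then $\Phi(0)=0$ and $d\Phi_0(p)=[B'(0)p]$, so $\Phi$ is a local diffeomorphism.

Let $w_r$ be an orthonormal eigenbasis of the range of $\Pi^i_\sigma(p)$, with eigenvalues $\lambda_r$. Then
\[
\Phi^i_\sigma(p)=X^t\diag(\lambda_r-\nu_\sigma)X,\qquad X_{rj}=\ip{J_iw_r}{e^\sigma_j},
\]
and there is a similar formula for $\Phi_\sigma$. Lemma \ref{lem:conv}, applied along arbitrary convergent sequences of parameters, shows that $\Phi^i\to\Phi$ uniformly and that $X$ is invertible for large $i$. By Brouwer degree, $\Phi^i$ has zeros $p_i\to0$. At these, $\lambda_r=\nu_\sigma$ for all $r$ and $\sigma$.
\end{proof}

\begin{definition}
A \emph{model} is a tuple $(N,g,K,a)$, where $(N,g)$ is a closed Riemannian manifold, $K$ is a continuous symmetric kernel and $a\in C^\infty(N)$. Its operator is $T=L_g-K-a^2$. The model is \emph{stable on $I$} if the $d$ products $e^\sigma_je^\sigma_l$, $j\le l$, are linearly independent as functions on $\{a\ne0\}$.
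\end{definition}

Given a stable model, we can choose $b_1,\dots,b_d\in C_c^\infty(\{a\neq0\})$ such that the $d\times d$ matrix with entries $\int ab_\alpha e^\sigma_je^\sigma_l$ is invertible. With
\begin{equation}\label{eq:family}
a_p:=a+\sum_\alpha p_\alpha b_\alpha,\qquad T_p:=L_g-K-a_p^2,
\end{equation}
the hypothesis on $T_p$ in Lemma \ref{lem:degree} is satisfied.

\begin{definition}
Closed manifolds $(N_i,g_i)$ \emph{approximate} $(N,g,K)$ if there are open sets $\Omega_i\subset N$, identified with open subsets of $N_i$, such that
\[
\vol(N\setminus\Omega_i)\to0,\qquad\sup_{\Omega_i}|g_i-g|_g\to0,\qquad L_{g_i}\to L_g-K .
\]
Here $J_i$ is restriction to $\Omega_i$ followed by extension by zero.
\end{definition}

\begin{lemma}\label{lem:transfer}
Suppose that $(N,g,K,a)$ is stable on $I$ and that $(N_i,g_i)$ approximate $(N,g,K)$. Then for large $i$ there is $a_i\in C^\infty(N_i)$ such that the model $(N_i,g_i,0,a_i)$ is stable on $I$ and its operator agrees with $L_g-K-a^2$ on $I$. The support of $a_i$ lies in an open set diffeomorphic to an open subset of $\R^n$.
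\end{lemma}

\begin{proof}
Let $U$ be the union of the open $n$-simplices of a smooth triangulation of $N$. Choose $\chi_i\in C_c^\infty(\Omega_i\cap U)$ with $0\le\chi_i\le1$ and $\chi_i\to1$ in measure. Put $T_{i,p}=L_{g_i}-\chi_i^2a_p^2$. If $J_iu_i\to u$ in $L^2$ and $p_i\to p$, then
\[
\int\chi_i^2a_{p_i}^2u_i^2\,dv_{g_i}\to\int a_p^2u^2\,dv_g .
\]
Hence $T_{i,p_i}\to T_p$. Take $p_i\to0$ as in Lemma \ref{lem:degree} and set $a_i=\chi_ia_{p_i}$.

Let $w^\sigma_j$ be orthonormal eigenbases of the new operator. By Lemma \ref{lem:conv}, the matrices with entries $\int a_i\chi_ib_\alpha w^\sigma_jw^\sigma_l$ subconverge to the invertible matrix above, formed with some orthonormal eigenbases of $T$. So they are invertible for large $i$, which gives stability.
\end{proof}

\subsection{Step 1: Attaching necks}

Many small handles are known to produce nonlocal terms for the Laplace--Beltrami operator \cite{No,EK,AP}. For the conformal Laplacian, the curvature of a neck cancels the diagonal part of such a term.

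\begin{proposition}\label{prop:necks}
Let $N$, $g$ and $K$ be as in Theorem \ref{thm:main}. Then $(N,g,K)$ is approximated by manifolds diffeomorphic to $M\,\#\,\ell_i(S^1\times S^{n-1})$, for suitable $\ell_i$.
\end{proposition}

\begin{proof}
We write $C$ for constants independent of the small parameter $\delta$.

\emph{Discretizing $K$.} For a sequence $\delta\to0$ we choose finitely many pairs of points $e=\{x_e,y_e\}$ and weights $0<m_e\le C\delta^n$. We require that the $\delta$-balls around all these points are disjoint and that
\begin{equation}\label{eq:weak}
\sum_e m_e\bigl(\varphi(x_e,y_e)+\varphi(y_e,x_e)\bigr)\to\iint K\varphi\qquad\text{for all }\varphi\in C^0(N\times N).
\end{equation}
To find them, partition $N$ into small simplices $P_j$, of volumes $v_j$. For small $\delta$, the simplex $P_j$ contains at least $c\,v_j\delta^{-n}$ disjoint $\delta$-balls, where $c=c(n)>0$. For each $j\le l$, form $\lfloor c\,v_jv_l\delta^{-n}/(2\vol N)\rfloor$ pairs of centres, one from $P_j$ and one from $P_l$. There are enough centres to use each at most once. Distribute the mass $\iint_{P_j\times P_l}K$ equally among these pairs, halving it if $j=l$. For small $\delta$ this gives $m_e\le C\delta^n$, with $C$ independent of the partition. Refining the partition slowly as $\delta\to0$ yields \eqref{eq:weak}.

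\emph{The metric.} Define $\rho_e$ by $m_e=(n-2)\vol(S^{n-1})\rho_e^{n-2}$. Let $r=\delta^\theta$ with $1<\theta<\frac n{n-2}$. Then
\[
\max_e\rho_e/r\to0,\qquad r/\delta\to0 .
\]
Use normal coordinates $z$ around each chosen point. By a cut-off, replace $g$ with a metric $\hat g$ which is Euclidean on $|z|\le r$ and equals $g$ for $|z|\ge2r$. Since $g$ is Euclidean up to second order, $|\hat g-g|\le Cr^2$ and $|\Scal_{\hat g}|\le C$.

Fix a smooth $F>0$ on $[1,\infty)$ with $F(t)=t^{-(n-2)/2}$ near $1$ and $F(t)=1$ for $t\ge2$. Remove the balls $|z|<\rho_e$. Let $f=F(|z|/\rho_e)$ near them and $f=1$ elsewhere. The metric $g_\delta=f^{4/(n-2)}\hat g$ is a round cylinder of radius $\rho_e$ near the two boundary spheres belonging to $e$. Gluing these spheres by an isometry gives a smooth closed manifold $(N_\delta,g_\delta)$.

If $M$ is orientable, we choose the isometries so that $N_\delta$ is orientable. All components of $N$ have been joined, so in either case $N_\delta\cong M\,\#\,\ell(S^1\times S^{n-1})$ for some $\ell$. Let $\Omega_\delta$ be the complement of the balls $|z|\le2r$.

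For $u\in H^1(N_\delta)$ put $v=fu$. The $L^2$-norms of $u$ and $v$ are uniformly comparable, and the traces of $v$ on paired spheres match. Let $W$ be the complement of the balls $|z|<r$, and let $A_e,A_e'$ be the two annuli $\rho_e\le|z|\le r$ belonging to $e$. The formula for the conformal change of scalar curvature and an integration by parts give
\begin{equation}\label{eq:form}
Q_{g_\delta}(u)=\int_W\bigl(|dv|^2+c_n\Scal_{\hat g}v^2\bigr)\,dv_{\hat g}+\sum_e\mathcal N_e(v),
\end{equation}
where
\[
\mathcal N_e(v)=\sum_{A\in\{A_e,A_e'\}}\Bigl(\int_A|dv|^2-\frac{n-2}{2\rho_e}\int_{A\cap\{|z|=\rho_e\}}v^2\Bigr).
\]

\emph{One neck.} We drop the index $e$. On each annulus write $v=\bar v+w$, where $\bar v$ is the spherical mean. This splits $\mathcal N(v)$ into a radial and a non-radial part.

Consider first the vector field $X=\gamma(|z|^{-1}-|z|r^{-2})\partial_{|z|}$, with $\gamma=\frac{n-1}2$. With $y=|z|^2/r^2$ we have
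\[
|z|^2\bigl(|X|^2-\dv X\bigr)=\gamma^2(1-y)^2-\gamma(n-2)+\gamma ny\le n-1 ,
\]
because the middle expression is convex in $y$ and the bound holds at $y=0$ and $y=1$. The divergence theorem and the Poincar\'e inequality on spheres give
\[
\frac{\gamma}{\rho}\Bigl(1-\frac{\rho^2}{r^2}\Bigr)\int_{|z|=\rho}w^2=-\int_A\dv(w^2X)\le\int_A\Bigl((\partial_{|z|}w)^2+\frac{n-1}{|z|^2}w^2\Bigr)\le\int_A|dw|^2 .
\]
So for small $\delta$ the non-radial part is at least $\frac1n\int_{A\cup A'}|dw|^2$.

Let $s,s'$ be the means of $v$ on the two outer spheres, and let $t$ be its common mean on the inner spheres. The radial part is $E+E'-mt^2$, where $E,E'$ are the energies of $\bar v$ on $A,A'$. The capacity of each annulus is at least $m$, so $E\ge m(s-t)^2$ and $E'\ge m(s'-t)^2$. Now use
\begin{gather*}
(s-t)^2+(s'-t)^2-t^2=(t-s-s')^2-2ss',\\
t^2\le\tfrac34\bigl((s-t)^2+(s'-t)^2\bigr)+\tfrac32(s^2+s'^2).
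\end{gather*}
We obtain the two estimates
\begin{align}
\mathcal N(v)&\ge-2m\,ss',\label{eq:sharp}\\
\mathcal N(v)&\ge\frac1{4n}\int_{A\cup A'}|dv|^2-\frac32m(s^2+s'^2).\label{eq:coercive}
\end{align}

\emph{Condition (a).} Let $\sigma=\sigma_{x_e}(v)$ be the mean of $v$ over $\delta/2<|z|<\delta$. Integrating the radial derivative of $\bar v$ gives
\[
|s-\sigma|^2\le Cr^{2-n}\int_{r<|z|<\delta}|dv|^2,\qquad\sigma^2\le C\delta^{-n}\int_{r<|z|<\delta}v^2 .
\]
The same holds for $s'$ and $\sigma'=\sigma_{y_e}(v)$. The $\delta$-balls are disjoint, $m_e\le C\delta^n$, and $m_er^{2-n}\to0$ uniformly in $e$. Therefore
\begin{equation}\label{eq:means}
\begin{gathered}
\sum_em_e\bigl(|s_e-\sigma_e|^2+|s_e'-\sigma_e'|^2\bigr)\le o(1)\int_W|dv|^2,\\
\sum_em_e(\sigma_e^2+\sigma_e'^2)\le C\int_Wv^2 .
\end{gathered}
\end{equation}
With \eqref{eq:form} and \eqref{eq:coercive} this yields
\[
Q_{g_\delta}(u)\ge C^{-1}\int|dv|^2-C\int v^2 .
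\]

\emph{Condition (b).} Let $\norm{u_\delta}$ and $Q_{g_\delta}(u_\delta)$ be bounded. Then $v=fu_\delta$ is bounded in $H^1$. Extend $v|_W$ into each ball $|z|<r$ by applying a fixed extension operator, rescaled, to $v$ minus its mean on $r<|z|<2r$, and adding back the mean. The extensions $\tilde v$ are bounded in $H^1(N)$. Along a subsequence they converge to some $u$, weakly in $H^1$ and strongly in $L^2$.

Radial integration and the Poincar\'e inequality on spheres give
\[
\int_Av^2\le Cr^2\int_A|dv|^2+Cr^ns^2 .
\]
The sum of these terms over all annuli tends to zero, by the above bounds for $s-\sigma$ and $\sigma$ and because $r/\delta\to0$. The mass of $\tilde v$ on $W\setminus\Omega_\delta$ also tends to zero. Hence $J_\delta u_\delta\to u$ and $\norm{u_\delta}\to\norm u$.

The lower limit of the integral over $W$ in \eqref{eq:form} is at least $Q_g(u)$. By \eqref{eq:sharp} and \eqref{eq:means},
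\[
\sum_e\mathcal N_e(v)\ge-\beta_\delta(\tilde v)-o(1),\qquad\beta_\delta(\varphi):=2\sum_em_e\sigma_{x_e}(\varphi)\sigma_{y_e}(\varphi).
\]
The forms $\beta_\delta$ are uniformly bounded on $L^2(N)$. By \eqref{eq:weak}, they converge to $\ip{K\varphi}\varphi$ for continuous $\varphi$. Thus $\beta_\delta(\tilde v)\to\ip{Ku}u$, which proves (b).

\emph{Condition (c).} Let $u\in C^\infty(N)$. Using cut-offs in the balls $|z|<2r$, change $u$ so that it is constant on each ball $|z|\le r$, with the same value at the centre. The gradients stay bounded, so this changes $u$ by $o(1)$ in $H^1$. Put
\[
\eta=\frac{|z|^{2-n}-r^{2-n}}{\rho_e^{2-n}-r^{2-n}} .
\]
Define $v=u$ on $W$, $v=u(x_e)+u(y_e)\eta$ on $A_e$, and $v=u(y_e)+u(x_e)\eta$ on $A_e'$. The traces match, $v$ is bounded, and
\[
\mathcal N_e(v)=\frac{m_e\bigl(u(x_e)^2+u(y_e)^2\bigr)}{1-(\rho_e/r)^{n-2}}-m_e\bigl(u(x_e)+u(y_e)\bigr)^2 .
\]
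Since $\sum m_e$ is bounded, \eqref{eq:weak} gives $\sum_e\mathcal N_e(v)\to-\ip{Ku}u$. So $u_\delta=v/f$ has the required properties.
\end{proof}

\subsection{Step 2: Removing the handles}

We use the surgery theorem of Gromov and Lawson \cite{GL} in the following local form. Suppose that $\Scal>\Lambda$ on a neighbourhood $V$ of a framed sphere of codimension at least three. Then the surgered manifold has a metric which is unchanged outside a compact subset of $V$ and has $\Scal>\Lambda$ on the modified part. This follows from \cite[Theorem 2.1]{Ho}, applied to the curvature condition $\Scal>\Lambda$ on $V$ and on a small round sphere.

The next proposition is a variant of \cite[Theorem 3.1]{BD}. As there, we first make the scalar curvature large near the surgery spheres. We include the proof because we need convergence of eigenfunctions.

\begin{proposition}\label{prop:surgery}
Let $N'$ be obtained from a closed Riemannian manifold $(N,g)$ by surgeries on disjoint framed spheres of codimension $q\ge3$. Then there are metrics $g_i$ on $N'$ such that $(N',g_i)$ approximate $(N,g,0)$.
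\end{proposition}

\begin{proof}
Let $S$ be the union of the spheres, and let $r$ be the distance to $S$. Fix $p>n$. Choose smooth functions $0\le\eta_i\le1$, equal to $1$ on a tube $V_i=\{r<r_i\}$, with supports shrinking to $S$ so fast that $\norm{i\eta_i}_{L^p}\to0$. Then $\psi_i=(\Delta_g+1)^{-1}(i\eta_i)$ is nonnegative and tends to zero in $C^1$. The metric $g_i'=(1+\psi_i)^{4/(n-2)}g$ has
\[
c_n\Scal_{g_i'}=(1+\psi_i)^{-\frac{n+2}{n-2}}\bigl(i\eta_i-\psi_i+c_n\Scal_g(1+\psi_i)\bigr).
\]
So its scalar curvature is at least $-C$, exceeds $i$ on $V_i$ for large $i$, and converges to $\Scal_g$ locally uniformly on $N\setminus S$. Perform the surgeries inside $V_i$, keeping $\Scal>i$ there. Call the result $g_i$, and put $\Omega_i=N\setminus\overline{V_i}$.

Condition (a) is clear. Condition (c) holds with $\mathcal D=C_c^\infty(N\setminus S)$, which is dense in $H^1(N)$.

For (b), let $\norm{u_i}$ and $Q_{g_i}(u_i)$ be bounded. Then $\int|du_i|^2\le C$ and $\int_{N'\setminus\Omega_i}u_i^2\le C/i$. Near $S$ we have
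\[
\dv(\nabla r/r)=(q-2)r^{-2}+O(r^{-1})\ge\tfrac12r^{-2}.
\]
Let $\zeta$ be a fixed cut-off supported in this region, and integrate $\dv(\zeta^2u_i^2\nabla r/r)$ over $\Omega_i$. The boundary term at $r=r_i$ is nonpositive. We obtain Hardy's inequality
\[
\int_{\Omega_i}\frac{\zeta^2u_i^2}{r^2}\le C\int_{\Omega_i}\bigl(|du_i|^2+u_i^2\bigr)\le C .
\]
Thus the mass of $u_i$ outside $\{r>\tau\}$ is at most $C(\tau^2+1/i)$ for each small $\tau$.

By Rellich's theorem on the sets $\{r>\tau\}$, the $J_iu_i$ subconverge in $L^2$ to a function $u$, with no loss of mass. Both $du$ and $u/r$ are square integrable on $N\setminus S$, so $u\in H^1(N)$. Since $\Scal_{g_i}\ge-C$,
\[
\liminf Q_{g_i}(u_i)\ge\int_{\{r>\tau\}}\bigl(|du|^2+c_n\Scal_gu^2\bigr)-C\tau^2 .
\]
Letting $\tau\to0$ proves (b).
\end{proof}

\subsection{Step 3: Absorbing the potential}

Lohkamp \cite{Lo} showed that scalar curvature can be lowered almost arbitrarily by $C^0$-small deformations. We only need this in a weak sense, but with continuous dependence on parameters, and an explicit oscillation suffices.

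\begin{proposition}\label{prop:potential}
Let $n\ge3$ and let $(N,g,0,a)$ be stable on $I$. Suppose that $a$ has compact support in an open set $U$ diffeomorphic to an open subset of $\R^n$. Then there is a metric $h$ on $N$ such that $L_h$ agrees with $L_g-a^2$ on $I$.
\end{proposition}

\begin{proof}
Let $t$ be a coordinate function on $U$. Choose orthonormal vector fields $E_1,E_2$ on $U$ perpendicular to $\nabla t$. Let $P$ be the symmetric endomorphism with $PE_1=E_1$, $PE_2=-E_2$ and $P=0$ on their orthogonal complement. With $a_p$ from \eqref{eq:family}, set
\[
\theta=\frac{a_p\sin(it)}{i\sqrt{c_n}\,|dt|},\qquad g_{i,p}=g(e^{2\theta P}\cdot,\cdot).
\]
These metrics depend smoothly on $p$, converge uniformly to $g$, and have the same volume form as $g$.

Consider the level sets $\Sigma$ of $t$. Their unit normal $\nu$, the lapse $\phi=1/|dt|$ and the mean curvature $H=\dv\nu$ are the same for $g_{i,p}$ as for $g$. All derivatives of $\theta$ along $\Sigma$ are $O(1/i)$, while
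\[
\nu(\theta)=c_n^{-1/2}a_p\cos(it)+O(1/i).
\]
So the induced metrics change by $O(1/i)$ in $C^2$, and the second fundamental form changes by $\nu(\theta)P+O(1/i)$. The formula
\[
\Scal=\Scal_\Sigma-2\nu(H)-H^2-|\II|^2+2\phi^{-1}\Delta_\Sigma\phi
\]
now gives
\[
c_n\Scal_{g_{i,p}}=c_n\Scal_g-2a_p^2\cos^2(it)-2\sqrt{c_n}\,a_p\ip{\II}{P}\cos(it)+O(1/i).
\]
If $p_i\to p$, these functions are uniformly bounded and converge weakly to $c_n\Scal_g-a_p^2$. By Rellich's theorem, $L_{g_{i,p_i}}\to L_g-a_p^2$ with $J_i=\mathrm{id}$. Lemma \ref{lem:degree} provides $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T=L_g-K-\epsilon^2$. Choose $I$ with no spectrum of $T$ below it and with the first $k+1$ eigenvalues in its interior. Let $\varphi=(\varphi_0,\dots,\varphi_m)$ be an orthonormal eigenbasis for the eigenvalues in $I$. These functions are smooth.

We first make the model stable. Let $D=(m+1)(m+2)/2$. Choose a smooth map $\xi:N\to\R^{m+1}$ and points $z_1,\dots,z_D$ such that the tensors $\xi(z_\alpha)\otimes\xi(z_\alpha)$ form a basis of $\Sym(m+1)$. Evaluate the pairwise products of the components of $\varphi+\tau\xi$ at these points. The determinant of the resulting matrix is a polynomial in $\tau$ with nonzero leading coefficient. So these products are linearly independent for all small $\tau\ne0$.

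Let $\mathcal F$ be the span of the components of $\varphi$ and $\xi$. There are orthogonal operators $O_\tau\to\mathrm{id}$, equal to the identity on $\mathcal F^\perp$, which map the span of the $\varphi_j$ onto the span of the $\varphi_j+\tau\xi_j$. The difference $O_\tau TO_\tau^{-1}-T$ has a kernel in the fixed finite-dimensional space $(\mathcal F+T\mathcal F)^{\otimes2}$ of smooth functions, and this kernel tends to zero. Hence, for small $\tau$,
\[
O_\tau TO_\tau^{-1}=L_g-K_\tau-\epsilon^2
\]
with $K_\tau$ smooth, symmetric and strictly positive. The spectrum is unchanged, and the model $(N,g,K_\tau,\epsilon)$ is stable on $I$.

Proposition \ref{prop:necks} and Lemma \ref{lem:transfer} now give a stable model with zero kernel on $M\,\#\,\ell(S^1\times S^{n-1})$. Surgery on $\ell$ disjoint circles, one in each summand, returns $M$, and the codimension is $n-1\ge3$. So Proposition \ref{prop:surgery} and Lemma \ref{lem:transfer} give a stable model with zero kernel on $M$, to which Proposition \ref{prop:potential} applies. At each stage the new operator agrees with $T$ on $I$.
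\end{proof}

\section{A lemma on symmetric matrices}\label{sec:matrix}

The positive kernels needed for Theorem \ref{thm:main} come from a construction of Soules \cite{So}. Indices run from $0$ to $k$.

\begin{lemma}\label{lem:matrix}
Let $\mu_0<\mu_1\le\dots\le\mu_k$, let $1\le j\le k$, and let $\eta>0$. There is a symmetric matrix $A$ with eigenvalues $\mu_0,\dots,\mu_k$ and strictly negative off-diagonal entries, such that $A_{aa}<\mu_{j-1}+\eta$ for all $a<j$.
\end{lemma}

\begin{proof}
Let $v\in\R^{k+1}$ have entries $v_a=1$ for $a<j$ and $v_a=\tau>0$ for $a\ge j$. For $0\le s\le k$, let $P_s$ be the orthogonal projection onto the span of $v,e_1,\dots,e_s$. This space has an orthogonal basis of nonnegative vectors, namely $e_1,\dots,e_s$ and $v-\sum_{a=1}^sv_ae_a$. So $P_s$ has nonnegative entries, and $P_0$ has positive entries. The matrix
\[
A=\mu_k\,\mathrm{id}-\sum_{s=0}^{k-1}(\mu_{s+1}-\mu_s)P_s
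\]
has the required eigenvalues. Its off-diagonal entries are negative because $\mu_1>\mu_0$. For $a<j$ and $s\ge j-1$ we have $(P_s)_{aa}\to1$ as $\tau\to0$. Hence $\limsup_{\tau\to0}A_{aa}\le\mu_{j-1}$.
\end{proof}

\section{Proofs of Theorem A and Theorem B}\label{sec:AB}

Throughout this section $n\ge4$.

\begin{proposition}\label{prop:exact}
Let $g$ be a metric on $M$, and let $K_1\ge0$ be a smooth symmetric kernel. Let $\lambda_0<\lambda_1$ be the first two eigenvalues of $L_g-K_1$, and suppose that $\lambda_0$ has a positive eigenfunction. Then every admissible list with $k\ge1$, $\mu_0<\lambda_0$ and $\mu_k<\lambda_1$ occurs on $M$.
\end{proposition}

\begin{proof}
Let $N$ be the disjoint union of $M$ and $k$ round spheres, so small that their conformal Laplacians have lowest eigenvalue $\Lambda>\mu_k$. Let $f_0$ be the normalized positive eigenfunction on $M$, and let $f_1,\dots,f_k$ be the normalized positive constants on the spheres. Extend these functions and $K_1$ by zero.

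By Lemma \ref{lem:matrix} with $j=1$, we can choose $A$ with $A_{00}<\lambda_0$. All diagonal entries of $A$ are at most $\mu_k$. So for small $\epsilon>0$ all entries of
\[
B=\diag(\lambda_0,\Lambda,\dots,\Lambda)-\epsilon^2\,\mathrm{id}-A
\]
are positive. Then $K=K_1+\sum B_{ab}f_a\otimes f_b$ is strictly positive on $N\times N$. The operator $L_g-K-\epsilon^2$ acts as $A$ on the span of the $f_a$. On the orthogonal complement its spectrum lies above $\mu_k$ if $\epsilon$ is small. Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take any metric $g$, with orthonormal eigenfunctions $\varphi_j$ of $L_g$ and $\varphi_0>0$. For large $t$ the kernel
\[
K_1=t\,\varphi_0\otimes\varphi_0-\sum_{j\ge1,\ \mu_j(g)<1}\bigl(1-\mu_j(g)\bigr)\varphi_j\otimes\varphi_j
\]
is nonnegative, and $\mu_0(g)-t<0$. The operator $L_g-K_1$ has the eigenvalue $\mu_0(g)-t$ with eigenfunction $\varphi_0$, and its other eigenvalues are at least $1$. By Proposition \ref{prop:exact}, the list $\bigl(\mu_0(g)-t-1,\frac12\bigr)$ occurs. So $c(M)>0$.

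Now let $\mu_0<0$ and $\mu_k<c(M)|\mu_0|$. After appending an entry we may assume $k\ge1$. Choose $g$ with $\mu_0(g)<0$ and $\mu_1(g)/|\mu_0(g)|>\mu_k/|\mu_0|$. Rescale $g$ so that $\mu_0(g)$ is slightly larger than $\mu_0$. Then $\mu_1(g)>\mu_k$, and Proposition \ref{prop:exact} applies with $K_1=0$.
\end{proof}

Corollary D follows by applying Theorem B to the list consisting of $-2$, then $\nu-1$ copies of $-1$, then $m$ zeros, and finally $\min\{c(M),1\}$.

For Theorem A we need to know that a cluster of small eigenvalues is almost spanned by positive functions.

\begin{lemma}\label{lem:lattice}
Let $g_i$ be metrics on $M$ with $|\mu_a(g_i)|\le1/i$ for $a<j$ and $\mu_j(g_i)\ge i$. Let $E_i$ be the span of the first $j$ eigenfunctions. Along a subsequence, there are orthonormal bases $e_{0,i},\dots,e_{j-1,i}$ of $E_i$ and smooth functions $f_{a,i}>0$ with $\norm{f_{a,i}-e_{a,i}}_{L^2}\to0$.
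\end{lemma}

\begin{proof}
Let $u\in E_i$ be a unit vector, and let $w$ be the component of $|u|$ perpendicular to $E_i$. Then
\[
i\norm w^2-1/i\le Q_{g_i}(|u|)=Q_{g_i}(u)\le1/i,
\]
so $\norm w\le\sqrt2/i$.

The ultraproduct of the spaces $L^2(M,g_i)$ along a free ultrafilter is a Hilbert space and a Banach lattice. By the last estimate, the ultraproduct of the $E_i$ is a $j$-dimensional vector sublattice. A finite-dimensional Archimedean vector lattice has a basis of pairwise disjoint positive elements. Disjoint elements $x,y$ are orthogonal, since $|x+y|=|x-y|$.

Normalize this basis and represent its members by sequences of smooth positive functions $f_{a,i}$. Along a subsequence, their Gram matrices tend to the identity and their distances to $E_i$ tend to zero. Projecting to $E_i$ and orthonormalizing gives the $e_{a,i}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that all admissible lists with at least $j$ negative entries occur. Choose lists consisting of $j$ negative entries close to zero, followed by $1$. This shows $\kappa(M)\le j$.

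For the converse we may assume $j=\kappa(M)$. If $j=0$, a rescaled metric has $\mu_0(g)$ larger than any given number, and Proposition \ref{prop:exact} applies with $K_1=0$.

Let $j\ge1$, and let the list satisfy $\mu_{j-1}<0$. After appending an entry we may assume $k\ge j$. Rescaling the metrics in the definition of $\kappa$ gives metrics $g_i$ as in Lemma \ref{lem:lattice}. Let $(N,g_i)$ be the union of $(M,g_i)$ and $k+1-j$ fixed round spheres, with lowest eigenvalue $\Lambda>\mu_k$. For $j\le a\le k$, let $f_{a,i}$ be the normalized positive constant on the corresponding sphere.

Lemma \ref{lem:matrix} gives a matrix $A$ with $A_{aa}<0$ for $a<j$. For small $\epsilon>0$, all entries of
\[
B=\diag(0,\dots,0,\Lambda,\dots,\Lambda)-\epsilon^2\,\mathrm{id}-A
\]
are positive, where the first $j$ diagonal entries displayed are zero. For every small symmetric matrix $p$, the kernel
\[
K_{i,p}=\sum_{a,b}(B+p)_{ab}\,f_{a,i}\otimes f_{b,i}
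\]
is therefore smooth and strictly positive on $N\times N$.

Let $H$ be the direct sum of $\R^j$ and the $L^2$-space of the spheres. Define $J_i$ by taking the inner products with the $e_{a,i}$ on $M$, and by the identity on the spheres. On $E_i$ the operator $L_{g_i}$ has norm at most $1/i$, and on its complement in $L^2(M,g_i)$ it is at least $i$. Replacing $f_{a,i}$ by $e_{a,i}$ for $a<j$ changes $K_{i,p}$ by $o(1)$ in operator norm. It follows that, for $p_i\to p$,
\[
L_{g_i}-K_{i,p_i}-\epsilon^2\to(A-p)\oplus T' .
\]
Here $T'$ is $L-\epsilon^2$ acting on the functions with mean zero on each sphere. Its spectrum lies above $\mu_k$ for small $\epsilon$.

Let $p$ range over the symmetric matrices which preserve every eigenspace of $A$. Then Lemma \ref{lem:degree} applies. It gives $i$ and $p$ such that the first $k+1$ eigenvalues of $L_{g_i}-K_{i,p}-\epsilon^2$ are exactly $\mu_0,\dots,\mu_k$. Theorem \ref{thm:main} completes the proof.
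\end{proof}

\section{The kernel in dimension three}\label{sec:three}

For $n\ge4$, Theorem C is contained in Corollary D. So let $n=3$. Step 1 is no longer available, because its handles cannot be removed in codimension three. We obtain the multiplicity from symmetry instead.

Choose $\ell\ge1$ with $2\ell+1\ge k$. Let $\mathrm{SO}(3)$ act on the first three coordinates of the round sphere $S^3\subset\R^4$. Let $\mathcal H_j$ be the space of harmonic homogeneous polynomials of degree $j$ in $x_1,x_2,x_3$. The eigenspace of $L_{S^3}$ for the eigenvalue $\ell(\ell+2)+\frac34$ splits as
\[
\bigoplus_{j=0}^\ell F_j(x_4)\,\mathcal H_j,
\]
where the $F_j$ are Gegenbauer polynomials with $F_j(\pm1)\ne0$.

A potential $W(x_4)$ perturbs the eigenvalue on the $j$-th summand, to first order, by the mean of $W$ with respect to the weight $F_j^2(1-x_4^2)^j$. These weights vanish to different orders at the poles, so no two are proportional. We can thus choose $W$ such that the mean for $j=\ell$ differs from all the others. For small $\tau\ne0$, the operator $L_{S^3}+\tau W$ then has an eigenvalue $\lambda>\max(\tau W)$ whose eigenspace is $E=F\cdot\mathcal H_\ell$, for a nonzero invariant function $F$.

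The pairwise products of a basis of $E$ are linearly independent, as for the two-sphere in \cite{CdV2}. Indeed, multiplication maps $\Sym^2\mathcal H_\ell$ equivariantly to $\bigoplus_{j=0}^\ell\mathcal H_{2j}$, viewed as functions on $S^2$. The map is onto, since the square of the Legendre polynomial $P_\ell$ contains each of $P_0,P_2,\dots,P_{2\ell}$ with positive coefficient. Both spaces have dimension $(\ell+1)(2\ell+1)$, so it is an isomorphism.

Let $N=M\sqcup S^3$, with any metric on $M$. On $S^3$ put $a=\sqrt{\lambda-\tau W}$. On $M$ let $a$ be a positive constant whose square is not an eigenvalue of the conformal Laplacian. Then $L_g-a^2$ has kernel $E$, and the model $(N,g,0,a)$ is stable on a small interval around $0$.

The map $\Phi$ in the proof of Lemma \ref{lem:degree} is a local diffeomorphism, and the nullity of $\Phi(p)$ equals $\dim\ker(L_g-a_p^2)$. So there are arbitrarily small $p$ for which this kernel has dimension exactly $k$. The kernel is then close to a subspace of $E$, so the products of a basis remain independent. Hence $(N,g,0,a_p)$ is stable on a smaller interval $I$ which contains no eigenvalue other than $0$.

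Finally, $M=M\,\#\,S^3$ arises from $N$ by a surgery of codimension three. Proposition \ref{prop:surgery} and Lemma \ref{lem:transfer} carry the model over to $M$. Proposition \ref{prop:potential} then gives a metric $h$ on $M$ with $\dim\ker L_h=k$. This proves Theorem C.

\end{document}
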